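\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}

\title[Hereditarily just infinite groups of non-uniform growth]
{Hereditarily just infinite groups of non-uniform exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{marked groups, non-uniform exponential growth, just infinite, residually finite, graph product}

\subjclass[2020]{Primary: 20F69; Secondary: 20E26, 20F05}

\begin{document}

\begin{abstract}
We construct finitely generated, residually finite, hereditarily just infinite groups of non-uniform exponential growth.
This answers a question of Sauer and Schesler.
Together with earlier examples, it shows that non-uniform exponential growth occurs in all three basic classes of just infinite groups.
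Our groups contain nonabelian free subgroups, and admit generating sets of bounded size whose growth rates tend to $1$.
The proof adapts a method that Lodha introduced to approximate free groups by markings of groups of homeomorphisms of the line.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and let $\gamma_S(n)$ be the size of the $n$-ball in its Cayley graph.
The \emph{growth rate} of the marked group $(G,S)$ is
$$\omega(G,S)=\lim_{n\to\infty}\gamma_S(n)^{1/n}=\inf_{n\geq 1}\gamma_S(n)^{1/n}.$$
The group has \emph{non-uniform exponential growth} if these numbers are all larger than $1$ but their infimum over $S$ equals $1$.
Gromov asked whether this can happen, and Wilson gave the first examples in \cite{Wilson04}.

Growth rates do not increase in quotients, and every finitely generated infinite group has a \emph{just infinite} quotient, that is, an infinite quotient whose nontrivial normal subgroups all have finite index.
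So one is led to look for examples among just infinite groups.
By work of Wilson and Grigorchuk (\cite{Wilson71}, \cite{Grigorchuk00}), the study of these reduces to three classes:
\begin{enumerate}
\item Branch groups.
\item Simple groups.
\item \emph{Hereditarily just infinite} groups: the residually finite groups in which every subgroup of finite index is just infinite.
\end{enumerate}

Wilson's examples belong to the first class.
Sauer and Schesler recently proved in \cite{SS} that Thompson's group $V$ is an example in the second, and they asked whether there is one in the third.
The classical members of this class, such as $\mathrm{PSL}_n(\mathbf{Z})$ for $n\geq 3$, are linear and have uniform exponential growth \cite{EMO}.
(For non-linear members, see \cite{EJ}.)
We answer the question.

\begin{thm}\label{Main}
There is a finitely generated hereditarily just infinite group of non-uniform exponential growth.
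\end{thm}

The construction gives the following more precise statement.

\begin{thm}\label{Precise}
Let $M$ be a finitely generated residually finite group.
There is a finitely generated hereditarily just infinite group $G$ such that:
\begin{enumerate}
\item $G$ contains $M$ and a nonabelian free group.
\item $G$ has generating sets $S_k$ of bounded size with $\omega(G,S_k)\to 1$.
\item The profinite completion of $G$ is a cartesian product of finite alternating groups.
\end{enumerate}
\end{thm}

There are continuum many choices of $M$ (see \cite{Neumann}), and a countable group has only countably many finitely generated subgroups.
So there are continuum many groups as in Theorem \ref{Main}.

We shall obtain $G$ as a common quotient of groups $\Gamma_k$ that have markings of small growth rate.
The difficulty is that such a quotient has no reason to be residually finite.
One can protect a finite quotient by adding it as a direct factor, but this creates a finite normal subgroup.
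In our groups $\Gamma_k$, the finite quotient to be protected acts faithfully on a graph product.
At the next stage this action is used to show that any element surviving in the finite quotient normally generates a subgroup of finite index.

The method comes from Lodha's paper \cite{Lodha}, and has two parts.
Lodha multiplies each generator by a product of conjugates with small disjoint supports, positioned so that the $n$-ball can be read off directly.
He then proves that the group has not become smaller, by taking commutators of elements whose supports overlap in just one controlled place.
In Section \ref{markings} we position elements of small support so that the $n$-ball is small, rather than free.
In Section \ref{epimorphisms} we send generators to products of conjugates with disjoint supports, and prove surjectivity by the commutator argument.

Several other ideas are borrowed.
The growth estimate rests on the inverted orbits of Bartholdi and Erschler \cite{BE12}, who also obtained non-uniform growth by moving lamps far apart \cite{BE15}.
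The use of the two ends of a finite Schreier graph of the Grigorchuk group is as in \cite{SS}, and Proposition \ref{slow} is a variant of the estimates there.
Producing alternating quotients by joining small permutation representations is a technique of Higman and Conder \cite{Conder}.
Finitely generated dense subgroups of products of alternating groups go back to B.~H.~Neumann \cite{Neumann}; see also \cite{KN}.
Those groups contain the direct sum of the factors, whereas ours meet it trivially.

\section{Preliminaries}

Groups act on the right, and we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
The following facts about permutations of finite sets are standard.

\begin{lem}\label{permutations}
\leavevmode
\begin{enumerate}
\item If the supports of permutations $f,h$ meet in exactly one point $o$, then $[f,h]$ is a $3$-cycle with support $\{o,o\cdot f,o\cdot h\}$.
\item If $E,E'$ have at least three points each and $E\cap E'\neq\emptyset$, then $\Alt(E)$ and $\Alt(E')$ generate $\Alt(E\cup E')$.
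\item For $n\geq 5$, the group $\Alt(n)$ is simple and has no proper subgroup of index less than $n$.
A finite direct product of such groups with distinct degrees is perfect and $2$-generated.
\end{enumerate}
\end{lem}

Let $\mathfrak{G}=\langle a,b,c\rangle$ be the first Grigorchuk group, acting on the rooted binary tree.
The three generators are involutions.
The generator $a$ changes the first letter of a binary word.
Each of $b,c$ either fixes a given word or changes only the letter that follows its first $0$.
The group $\mathfrak{G}$ is transitive on each level $L_m=\{0,1\}^m$, and its growth function $\gamma_{\mathfrak{G}}$ is subexponential \cite{Grigorchuk84}.

Let $\xi=1^m\in L_m$.
For $z\in L_m$, let $z^*$ be the result of changing the last letter of $z$.
The map $z\mapsto z^*$ commutes with every automorphism of the tree.
The \emph{inverted orbit} of a word $w=w_1\cdots w_j$ in $a,b,c$ is
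$$\mathcal{O}(w)=\{\xi\cdot w_{i+1}\cdots w_j\mid 0\leq i\leq j\}\subset L_m.$$

\begin{lem}\label{inverted}
There are constants $C>0$ and $\alpha<1$ such that the following holds for all $m>n\geq 1$ and all words $w$ of length at most $n$.
\begin{enumerate}
\item $|\mathcal{O}(w)|\leq Cn^{\alpha}$.
\item $\mathcal{O}(w)$ lies in the $n$-ball about $\xi$ in the Schreier graph of $L_m$.
This ball has at most $2n+1$ points, and all of them end with the letter $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound in $(1)$ is proved in \cite[Proposition 4.4]{BE12} for the inverted orbit of the ray $1^{\infty}$, and $\mathcal{O}(w)$ is the image of that set under truncation.
By the description of the generators, each point of $L_m$ has at most two neighbours other than itself, and a word of length at most $n$ can only change the first $n$ letters of $\xi$.
This gives $(2)$.
\end{proof}

We also use the following theorem of Kionke and Schesler \cite{KS}: every finitely generated residually finite group embeds in a finitely generated perfect branch group.
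Branch groups are residually finite.
This theorem is needed only to accommodate an arbitrary $M$, and not for Theorem \ref{Main}.

\section{Markings on the groups $\Gamma(\Omega,B)$}\label{markings}

Let $A=\Alt(5)$.
From now on we fix a finitely generated, perfect, residually finite group $\Pi$ with an epimorphism $\Pi\to A$, written $g\mapsto\bar g$.
The free product $A*A$ is an example.
Let
$$P=A_1\times A_2\times A_3\times\Pi,$$
where each $A_i$ is a copy of $A$.
We say that these four factors have \emph{types} $1,2,3,4$ respectively.
Fix generators $p_1,\dots,p_r$ of $P$.

Let $\Omega$ be a finite set with at least $13$ points, and let $B$ be a finite group.
Put
$$Y=\{(x,\beta)\mid x\subset\Omega,\ |x|=4,\ \beta\in B\},\qquad D=\Alt(\Omega)\times B.$$
The group $D$ acts on $Y$ by $(x,\beta)\cdot(\sigma,\gamma)=(x\cdot\sigma,\beta\gamma)$.
We say that $(x,\beta)$ and $(x',\beta')$ are \emph{linked} if $x\neq x'$ and $x\cap x'\neq\emptyset$.
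This relation is symmetric and $D$-invariant, and no element is linked to itself.

Take a copy $P_y$ of $P$ for each $y\in Y$, and write $p_y$ for the copy of $p\in P$ in it.
Let $W$ be the graph product obtained from the free product of the $P_y$ by making $P_y$ and $P_{y'}$ commute whenever $y,y'$ are distinct and not linked.
We define
$$\Gamma(\Omega,B)=W\rtimes D,\qquad (p_y)^{\delta}=p_{y\cdot\delta}\quad(\delta\in D).$$
An element of $P_{(x,\beta)}$ is called a \emph{lamp} with \emph{site} $x$.
An element is \emph{supported on} $U\subset\Omega$ if it is a product of elements of $\Alt(U)$ and of lamps with sites contained in $U$.
Elements supported on disjoint sets commute.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item The action of $D$ on $Y$ is faithful and transitive.
\item Given at most three elements of $Y$, some element of $Y$ is linked to all of them.
\item The kernel $W\rtimes\Alt(\Omega)$ of the projection $\Gamma(\Omega,B)\to B$ has no proper normal subgroup containing $\Alt(\Omega)$.
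\end{enumerate}
\end{lem}

\begin{proof}
Part $(1)$ is immediate.
For $(2)$, let $U$ be the union of the given $4$-subsets, so that $|U|\leq 12$.
Choose three points of $U$ that include a point of each given subset, and add a fourth point outside $U$.

For $(3)$, pass to the quotient of $W\rtimes\Alt(\Omega)$ by the normal closure of $\Alt(\Omega)$.
There $P_{(x,\beta)}$ and $P_{(x',\beta)}$ have the same image.
Taking $x'$ disjoint from $x$ shows that this image is abelian.
Since $P$ is perfect, it is trivial.
\end{proof}

\begin{prop}\label{slow}
Let $B$ be a finite $2$-generated group, let $q\geq 4r$ be an even integer, and let $e\geq 1$ and $\epsilon>0$.
For all sufficiently large $m$ the following holds.
If $|\Omega|=q2^m+e$, then $\Gamma(\Omega,B)$ has a generating set $S$ with $|S|\leq r+7$ and growth rate less than $1+\epsilon$.
\end{prop}

\begin{proof}
Write $J=\{1,\dots,q\}$ and $\Omega=(J\times L_m)\sqcup E$ with $|E|=e$.
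Let $\mathfrak{G}$ act on the coordinate $L_m$ and fix $E$.
It acts by even permutations, since $q$ is even.
Put
$$\Lambda=(J\times\{\xi\})\cup E,\qquad J_i=\{4i-3,\dots,4i\}\quad(1\leq i\leq r).$$
Let $S$ consist of the following elements:
\begin{enumerate}
\item The permutations $a,b,c$, and two generators of $B$.
\item Two generators of $\Alt(\Lambda)$.
\item For each $i\leq r$, the copy of $p_i$ in $P_{(J_i\times\{\xi^*\},1)}$.
\end{enumerate}

The $\mathfrak{G}$-translates of $\Lambda$ cover $\Omega$, and all of them contain $E$.
By Lemma \ref{permutations}(2), $\langle S\rangle$ contains $\Alt(\Omega)$, and hence $D$.
Since $D$ is transitive on $Y$, it contains every $(p_i)_y$.
So $S$ generates $\Gamma(\Omega,B)$.

Now let $m>n$ and put $N=\lceil Cn^{\alpha}\rceil$.
Consider a word of length at most $n$ in $S^{\pm1}$.
Let $w$ be the word formed by its letters $a,b,c$, and let $\mathcal{O}=\mathcal{O}(w)$.
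Move all letters of kind $(1)$ to the left.
Their product takes at most $\gamma_{\mathfrak{G}}(n)|B|$ values.
Each remaining letter has been conjugated by a suffix of $w$ and by an element of $B$.

The conjugated letters of kind $(2)$ lie in $\Alt((J\times\mathcal{O})\cup E)$.
The conjugated letters of kind $(3)$ are among the lamps
$$(p_i)^{\pm1}_{(J_i\times\{z^*\},\beta)}\qquad 1\leq i\leq r,\quad z\in\mathcal{O},\quad\beta\in B.$$
These lamps commute with each other, because their sites are equal or disjoint, and the site determines $i$.
They also commute with $\Alt((J\times\mathcal{O})\cup E)$, because by Lemma \ref{inverted} the words $z\in\mathcal{O}$ end with $1$ while the words $z^*$ end with $0$.

By the same lemma, $|\mathcal{O}|\leq N$ and there are at most $(2n+2)^N$ possibilities for $\mathcal{O}$.
Each lamp has total exponent between $-n$ and $n$.
Therefore
$$\gamma_S(n)\leq\gamma_{\mathfrak{G}}(n)\,|B|\,(2n+2)^N\,(qN+e)!\,(2n+1)^{r|B|N}.$$
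The right hand side does not depend on $m$, and its logarithm is $o(n)$.
Fix $n$ for which it is less than $(1+\epsilon)^n$.
Then the growth rate is less than $1+\epsilon$ for every $m>n$.
\end{proof}

\section{Epimorphisms between the groups $\Gamma(\Omega,B)$}\label{epimorphisms}

Throughout this section $B$ is perfect, $\Gamma=\Gamma(\Omega,B)$, and $Y,D$ are as above.
In particular $D$ is perfect.
We fix a finite quotient $Q$ of $\Pi$ through which the map $\Pi\to A$ factors.
A \emph{diagonal copy} of $g\in\Pi$ is a product $\prod_{y\in Z}g_y$, where $Z\subset Y$ is nonempty and no two of its elements are linked.

\begin{prop}\label{step}
There is an integer $e\geq 1$ with the following property.
For each $\ell\geq 1$ there are a set $\Omega'$ of size $4|D|\ell+e$ and an epimorphism
$$\phi\colon\Gamma\to\Gamma'=\Gamma(\Omega',D)$$
such that:
\begin{enumerate}
\item The composition of $\phi$ with the projection $\Gamma'\to D$ is the projection $\Gamma\to D$.
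\item Let $t\in\Gamma$ have nontrivial image in $D$.
If $\ell$ is sufficiently large in terms of $t$, there is $\tau\in\Alt(\Omega')$ such that $[\tau,\phi(t)]$ is a nontrivial element of $\Alt(\Omega')$.
\item Let $t$ be a diagonal copy of $g\in\Pi$.
If $g$ is trivial in $Q$, then $\phi(t)$ is a diagonal copy of $g$.
Otherwise $\phi(t)$ has nontrivial image under the projection $\Gamma'\to\Alt(\Omega')$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.
We first build a graph, then the set $\Omega'$, and then the map $\phi$.

Let $L=2|Y|-1$.
Start with a path consisting, in this order, of a \emph{tail} of $\ell$ vertices, a \emph{spine} of $2|D|+3$ vertices, and vertices $c_0,c_1,\dots,c_{L+1}$.
Attach new leaves $k_1,\dots,k_5$ to five different vertices of the spine.
Name the other $2(|D|-1)$ vertices of the spine $z_{\gamma},z'_{\gamma}$, for $\gamma\in D\setminus\{1\}$.
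Call the resulting tree $\Theta_0$.

Let $\Theta$ be the union of copies $\Theta_0\times\{\beta\}$, for $\beta\in D$, together with an edge from $(z_{\gamma},\beta)$ to $(z'_{\gamma},\gamma\beta)$ for all $\gamma\neq 1$ and all $\beta$.
We call the copies \emph{columns}.
The graph $\Theta$ is connected and has degree at most $3$.
The group $D$ acts on it by right multiplication on the second coordinate, and adjacent vertices lie in different orbits.
In every column we give $c_0$ type $2$, $c_{L+1}$ type $3$, $k_5$ type $4$, and all other vertices type $1$.

\begin{lem}\label{labels}
Fix $u\in Y$.
There is a $D$-equivariant labelling $v$ of the vertices of $\Theta$ by elements of $Y$ such that:
\begin{enumerate}
\item Adjacent vertices have linked labels.
\item Every element of $Y$ occurs among $v(c_1,1),\dots,v(c_L,1)$.
\item $v(k_5,1)=u$, and $v(k_j,1)$ is linked to $u$ for $j\leq 4$.
\end{enumerate}
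\end{lem}

\begin{proof}
It suffices to label the column of $1$ and extend equivariantly.
Give $k_5$ the label $u$, and use the elements of $Y$ as labels for $c_1,c_3,\dots,c_L$.
No two vertices labelled so far are adjacent.
Label the other orbits one at a time.
Each new label has to be linked to at most three given elements of $Y$, so Lemma \ref{basic}(2) provides it.
\end{proof}

Replace each vertex of $\Theta$ by a finite set, called a \emph{cell}, which inherits its type and label.
A cell of type $i\leq 3$ is a copy of $\{1,\dots,5\}$ with the natural action of $A_i$.
A cell of type $4$ is a copy of $Q$, on which $\Pi$ acts by right multiplication.
For each edge of $\Theta$, identify one point from each of the two corresponding cells.
We do this $D$-equivariantly, using different points for different edges.

Let $\Omega'$ be the resulting $D$-set.
Each vertex of the tail contributes four points in each column, so $|\Omega'|=4|D|\ell+e$ with $e\geq 1$ independent of $\ell$.
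Two distinct cells meet only if they are adjacent, and then their labels are linked.
A point that lies in just one cell is \emph{private}.
For $j\leq 4$, let $x_{j,\beta}$ be the set of the four private points of the cell $(k_j,\beta)$.

We now define $\phi$ on $D$ and on the four factors of each $P_y$.
\begin{enumerate}
\item An element $\delta\in D$ is sent to the element of $\Alt(\Omega')\times D$ whose first coordinate is the action of $\delta$ on $\Omega'$ and whose second coordinate is $\delta$.
\item For $i\leq 3$ and $s\in A_i$, the permutation $\phi(s_y)$ acts as $s$ on every cell of type $i$ with label $y$, and fixes all other points.
\item For $g\in\Pi$ we put $\phi(g_y)=\sigma_y(g)\lambda_y(g)$.
Here $\sigma_y(g)$ acts as $g$ on every cell of type $4$ with label $y$ and fixes all other points, and
$$\lambda_y(g)=\prod_{\beta\,:\,u\cdot\beta=y}\ \prod_{j=1}^{4}\ \bigl(g^{(j)}\bigr)_{(x_{j,\beta},\,\beta)},$$
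where $g^{(j)}=\bar g\in A_j$ for $j\leq 3$, and $g^{(4)}=g\in\Pi$.
\end{enumerate}

\begin{lem}
These formulas define a homomorphism $\phi\colon\Gamma\to\Gamma'$.
\end{lem}

\begin{proof}
The cells and sites that occur for one factor of one $P_y$ are pairwise disjoint.
So each formula is a homomorphism on its factor.
The permutations involved are even, because $A$, $\Pi$ and $D$ are perfect.
The relations $(p_y)^{\delta}=p_{y\cdot\delta}$ are preserved, since the construction is equivariant.

It remains to consider two different factors, lying in $P_y$ and $P_{y'}$, where $y,y'$ are not linked (possibly $y=y'$).
Their cells are disjoint by Lemma \ref{labels}(1).
The site $x_{j,\beta}$ is used only by the factor $\Pi$ of $P_{u\cdot\beta}$.
It meets only the cell $(k_j,\beta)$, whose label is linked to $u\cdot\beta$ by Lemma \ref{labels}(3).
Hence the images of the two factors are supported on disjoint sets, and they commute.
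\end{proof}

{\bf Claim}: The homomorphism $\phi$ is surjective.

Let $H=\phi(\Gamma)$.
We shall use the fact that the factors of types $1,2,3$ are mapped into $\Alt(\Omega')$.

{\bf Subclaim 1}: $H$ contains a $3$-cycle of $\Alt(\Omega')$.

Write $v_i=v(c_i,1)$.
For $1\leq i\leq L+1$, let $o_i$ be the common point of the cells $(c_{i-1},1)$ and $(c_i,1)$, and put $o=o_{L+1}$.
For $1\leq i\leq L$, choose $s_i$ in the factor $A_1$ of $P_{v_i}$ with $o_i\cdot\phi(s_i)=o_{i+1}$.
Let $w=\phi(s_1\cdots s_L)$.
Denote by $U_2$ and $U_3$ the unions of the cells of type $2$ and of type $3$.
We show that
\begin{equation}\label{overlap}
(U_2\cdot w)\cap U_3=\{o\}.
\end{equation}

Certainly $o_1\cdot w=o$.
Each $\phi(s_i)$ either fixes a given point or moves it within one cell of type $1$.
So a point of $U_2$ can reach $U_3$ only by starting at some $o_1\cdot\beta$ and crossing the cells $(c_1,\beta),\dots,(c_L,\beta)$ in turn.
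There are $L$ cells to cross and $L$ letters, so $\phi(s_i)$ must act nontrivially on $(c_i,\beta)$ for every $i$.
This means that $v_i\cdot\beta=v_i$ for $1\leq i\leq L$.
By Lemma \ref{labels}(2) and Lemma \ref{basic}(1), we get $\beta=1$.
This proves \eqref{overlap}.

Let $f$ be the image of an element of type $2$ that moves $o_1$, and let $h$ be the image of an element of type $3$ that moves $o$.
By \eqref{overlap}, the supports of $f^w$ and $h$ meet exactly in $o$.
So $[f^w,h]\in H$ is a $3$-cycle with support $\{o,\ o\cdot f^w,\ o\cdot h\}$.

{\bf Subclaim 2}: $\Alt(\Omega')\subset H$.

By Lemma \ref{permutations}(2), there is a largest set $E\subset\Omega'$ that contains these three points and satisfies $\Alt(E)\subset H$.
By the same lemma, an element of $H\cap\Alt(\Omega')$ that fixes a point of $E$ preserves $E$.
The point $o\cdot h$ is a private point of a cell of type $3$, so the images of all factors of types $1$ and $2$ fix it.
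The point $o\cdot f^w$ lies outside $U_3$ by \eqref{overlap}, so the images of all factors of type $3$ fix it.
Thus $E$ is invariant under the images of all factors of types $1,2,3$.
Since $\Theta$ is connected and its vertices of type $4$ are leaves, $E$ contains every cell of type $1,2$ or $3$.

Now let $z$ be a private point of a cell of type $4$.
Let $y$ be the label of this cell, and let $z_0\in E$ be its only point that is not private.
Choose $g\in\Pi$ with $z_0\cdot\sigma_y(g)=z$, and choose two private points $z_1,z_2$ of a cell of type $3$.
The $3$-cycle $(z_0\ z_1\ z_2)\in H$ commutes with $\lambda_y(g)$.
Its conjugate by $\phi(g_y)$ is therefore $(z\ z_1\ z_2)$.
Hence $z\in E$, and $E=\Omega'$.

{\bf Subclaim 3}: $H$ contains all lamps of $\Gamma'$.

By Subclaim 2, $H$ contains $\Alt(\Omega')\times D$ and all the elements $\lambda_u(g)$.
Fix $j\leq 4$.
The sites $x_{i,\beta}$ cover $16|D|$ points, and the cells $(c_i,\beta)$ contain many more points than this.
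So there is $\pi\in\Alt(\Omega')$ that fixes $x_{j,1}$ pointwise and moves every other site $x_{i,\beta}$ to a set disjoint from all the sites.
For $g,g'\in\Pi$, the supports of $\lambda_u(g)$ and $\lambda_u(g')^{\pi}$ overlap only in $x_{j,1}$, and
$$[\lambda_u(g),\lambda_u(g')^{\pi}]=\bigl([g,g']^{(j)}\bigr)_{(x_{j,1},\,1)}.$$
Since $\Pi$ is perfect, $H$ contains the whole factor of type $j$ of $P_{(x_{j,1},1)}$.
Conjugating by $\Alt(\Omega')\times D$, we obtain the factor of type $j$ at every other index.
This proves Subclaim 3, and with it the Claim.

We finish by checking the three assertions of Proposition \ref{step}.
Assertion $(1)$ holds by definition.

For $(2)$, write $t=t_1\cdots t_n\delta$, where $1\neq\delta\in D$ and each $t_i$ lies in a factor of some $P_y$.
Moving permutations to the right gives $\phi(t_1\cdots t_n)=\lambda\sigma$.
Here $\lambda$ is a product of lamps whose sites cover at most $16|D|n$ points, and $\sigma$ is a product of $n$ permutations, each of which moves any point within at most one cell.
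If $\ell$ is large in terms of $n$ and $|D|$, we can choose three points that avoid these sites and lie in cells of the tail of column $1$ at distance more than $n+1$ from the spine.
Let $\tau$ be a $3$-cycle on these points.
It commutes with $\lambda$, and $\tau^{\sigma}$ is still supported in the tail of column $1$.
So $\tau^{\phi(t)}$ is a $3$-cycle supported in the tail of column $\delta$.
Hence $[\tau,\phi(t)]$ is a nontrivial element of $\Alt(\Omega')$.

For $(3)$, let $t=\prod_{y\in Z}g_y$.
The set $X=\{\beta\in D\mid u\cdot\beta\in Z\}$ is nonempty, since $D$ is transitive on $Y$.
If $g$ is trivial in $Q$, then $\bar g=1$ and
$$\phi(t)=\prod_{\beta\in X}g_{(x_{4,\beta},\,\beta)}.$$
The sites here are disjoint, so this is a diagonal copy of $g$.
If $g$ is nontrivial in $Q$, the image of $\phi(t)$ in $\Alt(\Omega')$ acts as $g$ on the cell $(k_5,\beta)$ for each $\beta\in X$, and so is nontrivial.
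This completes the proof of Proposition \ref{step}.

\section{The hereditarily just infinite group}

In this section we prove Theorem \ref{Precise}.
Embed $M$ in a finitely generated, perfect, residually finite group $\Pi_0$, using \cite{KS}, and let
$$\Pi=\Pi_0\times(A*A).$$
For Theorem \ref{Main} alone, one may take $\Pi_0$ to be trivial.
The group $\Pi$ satisfies the assumptions of Section \ref{markings}, and contains both $M$ and a nonabelian free group.
Choose finite quotients $Q_1,Q_2,\dots$ of $\Pi$ such that $\Pi\to A$ factors through each of them, and every nontrivial element of $\Pi$ survives in at least one.

We construct finite sets $\Omega_k$ of strictly increasing size, and epimorphisms $\phi_k\colon\Gamma_k\to\Gamma_{k+1}$, where
$$B_0=1,\qquad B_k=\Alt(\Omega_k)\times B_{k-1},\qquad\Gamma_k=\Gamma(\Omega_k,B_{k-1}).$$
Each $B_k$ is perfect and $2$-generated by Lemma \ref{permutations}(3).
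Start with $|\Omega_1|=13$, and fix a word metric on $\Gamma_1$.
For $t\in\Gamma_1$, write $t_k$ for its image in $\Gamma_k$.

Given $\Gamma_k$, apply Proposition \ref{step} with $Q=Q_k$ and $\ell=r2^m$ to obtain $\Omega_{k+1}$ and $\phi_k$.
Then $|\Omega_{k+1}|=q2^m+e$, where $q=4r|B_k|$ and $e$ do not depend on $m$.
By Propositions \ref{slow} and \ref{step}(2), we can take $m$ so large that $|\Omega_{k+1}|>|\Omega_k|$ and the following hold.
\begin{enumerate}
\item[(a)] $\Gamma_{k+1}$ has a generating set of size at most $r+7$ with growth rate less than $1+1/k$.
\item[(b)] If $t\in\Gamma_1$ has length at most $k$ and $t_k$ has nontrivial image in $B_k$, then $[\tau,t_{k+1}]$ is a nontrivial element of $\Alt(\Omega_{k+1})$ for some $\tau\in\Alt(\Omega_{k+1})$.
\end{enumerate}

By Proposition \ref{step}(1), the epimorphisms $\Gamma_1\to\Gamma_k\to B_k$ are compatible with the projections $B_{k+1}\to B_k$.
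We define $G$ to be the image of $\Gamma_1$ in
$$\varprojlim B_k=\prod_{k\geq 1}\Alt(\Omega_k).$$
Then $G$ is finitely generated and residually finite, and it maps onto every $B_k$, so it is infinite.
Moreover the map $\Gamma_1\to G$ factors through every $\Gamma_k$.

{\bf Claim}:
\begin{enumerate}
\item $G$ has generating sets of size at most $r+7$ whose growth rates tend to $1$.
\item $\Pi$ embeds in $G$.
\item If $K$ has finite index in $G$ and $N$ is a nontrivial normal subgroup of $K$, then $N$ contains the kernel of $G\to B_k$ for some $k$.
\end{enumerate}

The first part follows from (a), since $G$ is a quotient of every $\Gamma_{k+1}$.

For the second part, fix an index $y$ of $\Gamma_1$ and consider the homomorphism $\Pi\to G$ that sends $g$ to the image of $t=g_y$.
Let $g\neq 1$, and let $k$ be the least integer such that $g$ survives in $Q_k$.
The element $t$ is a diagonal copy of $g$.
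By repeated use of Proposition \ref{step}(3), so is $t_k$, and then $t_{k+1}$ has nontrivial image in $\Alt(\Omega_{k+1})$.
So the image of $t$ in $G$ is nontrivial.

For the third part, choose $t\in\Gamma_1$ that maps to a nontrivial element of $N$.
Take $k$ so large that $t$ has length at most $k$, its image in $B_k$ is nontrivial, and $|\Omega_{k+1}|>[G:K]$.
Let $K'$ and $N'$ be the preimages of $K$ and $N$ in $\Gamma_{k+1}$, and let $R$ be the kernel of $\Gamma_{k+1}\to B_k$.

Since $K'$ has index less than $|\Omega_{k+1}|$, it contains every conjugate of $\Alt(\Omega_{k+1})$, by Lemma \ref{permutations}(3).
So $R\subset K'$ by Lemma \ref{basic}(3), and in particular $R$ normalises $N'$.
Since $t_{k+1}\in N'$, condition (b) shows that $N'$ contains a nontrivial element of $\Alt(\Omega_{k+1})$.
By simplicity it contains all of $\Alt(\Omega_{k+1})$.
A second application of Lemma \ref{basic}(3) gives $R\subset N'$.
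The image of $R$ in $G$ is the kernel of $G\to B_k$, so the Claim is proved.

By the third part, $G$ is hereditarily just infinite.
Applying that part with $N=K$ shows that every subgroup of finite index contains the kernel of some map $G\to B_k$.
So the profinite completion of $G$ is $\prod_k\Alt(\Omega_k)$.
The first two parts give the remaining assertions of Theorem \ref{Precise}.
Finally, $G$ has exponential growth because it contains a nonabelian free group, and this growth is not uniform by the first part.
This proves Theorem \ref{Main}.

\end{document}
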